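\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\nb}{\overline{n}}
\newcommand{\mb}{\overline{m}}
\newcommand{\ee}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[Hamming concentration and $\ell_p$-sums]{A short proof of the stability of Hamming concentration under $\ell_p$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Banach spaces, Hamming graphs, concentration properties, $\ell_p$-sums, Ramsey's theorem}

\begin{abstract}
Fovelle showed that, for $\lambda\geq 2$, an $\ell_p$-sum of Banach spaces with the concentration property $\lambda$-HFC$_{p,d}$ or $\lambda$-HIC$_{p,d}$ has the same property with any constant larger than $\lambda$. We give a short proof that relies on Ramsey's theorem alone. It needs neither the Kalton--Randrianarivony inequality, nor weak compactness, nor a separate treatment of finite sums. As an application, we compute the best concentration constants of an $\ell_p$-sum from those of its summands.
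\end{abstract}

\maketitle

\section{Introduction}

Concentration inequalities on Hamming graphs entered the nonlinear geometry of Banach spaces with the 2008 paper of Kalton and Randrianarivony \cite{KR}. They considered $1$-Lipschitz maps from the Hamming graph $[\N]^k$ into a reflexive space whose norm is asymptotically uniformly smooth of power type $p$. Such a map sends some subgraph $[\M]^k$, of diameter $k$, to a set of diameter $O(k^{1/p})$, and this rules out many coarse Lipschitz embeddings. Lancien and Raja \cite{LR} found a version for quasi-reflexive spaces, in which only interlaced pairs are compared, and Causey \cite{Causey} relaxed the smoothness assumption. Chapters 9 and 10 of \cite{BL} give an account of the subject.

In \cite{F1}, Fovelle introduced the properties $\lambda$-HFC$_{p,d}$ and $\lambda$-HIC$_{p,d}$ (see Section 2), which take into account the Lipschitz constant of a map in each direction. She showed that they pass to $\ell_p$-sums if $\lambda$ is replaced by $\lambda+2+\ee$. She later removed the loss of $2$.

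\begin{theorem}[{\cite[Theorem 1.2]{F2}}] \label{thm F}
Let $p\in(1,\infty)$ and $\lambda\geq 2$. If the Banach spaces $X_i$, $i\in\N$, all have $\lambda$-HFC$_{p,d}$ (resp.\ $\lambda$-HIC$_{p,d}$), then $(\sum_i X_i)_{\ell_p}$ has $(\lambda+\ee)$-HFC$_{p,d}$ (resp.\ $(\lambda+\ee)$-HIC$_{p,d}$) for all $\ee>0$.
\end{theorem}

This result can be iterated transfinitely, and it led in \cite{F2} to spaces with concentration and arbitrarily large countable Szlenk index. The proof in \cite{F2}, the only one we know of, splits a map $f$ into a head, made of its first $N$ coordinates, and a tail. The head is handled by a theorem on finite sums from \cite{F1}. For the tail, the Kalton--Randrianarivony theorem is applied twice to the sequence of norms of the coordinates of $f$, and one has to go back to the proof of that theorem to identify the centre of concentration as an iterated weak limit. A further lemma, based on $2k$ successive extractions, shares the Lipschitz constants between the head and the tail.

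We replace these three ingredients by one elementary inequality, Lemma \ref{lemma key}. The idea is to let the index at which the sum is cut be one more variable in Ramsey's theorem. The $p$-th power of the norm of $f(\nb)$ beyond the cut then depends, in the limit, only on how many entries of $\nb$ precede the cut. The drop caused by the $j$-th entry is seen on a single edge in direction $j$, and these drops form a telescoping sum. The argument allows smaller values of $\lambda$ at no extra cost, so we prove the following statement, which contains Theorem \ref{thm F}.

\begin{theorem} \label{thm main}
Let $p\in(1,\infty)$ and $\lambda\geq 2^{1-1/p}$. If the Banach spaces $X_i$, $i\in\N$, all have $\lambda$-HFC$_{p,d}$ (resp.\ $\lambda$-HIC$_{p,d}$), then $X=(\sum_i X_i)_{\ell_p}$ has $(\lambda+\ee)$-HFC$_{p,d}$ (resp.\ $(\lambda+\ee)$-HIC$_{p,d}$) for all $\ee>0$.
\end{theorem}

Several ideas are borrowed. The splitting into head and tail comes from \cite{F1}, where it is adapted from Braga \cite{Braga}. That the two parts should share the directional Lipschitz constants is the main insight of \cite{F2}. The picture of $f(\nb)$ as a fixed vector followed by one hump for each entry of $\nb$ is familiar from \cite{KR} and \cite{BLS}, although we never have to construct this decomposition.

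Section 2 contains the definitions, and Theorem \ref{thm main} is proved in Section 3. In Section 4, which is not needed for that proof, we determine the best constants.

\section{Definitions and notation}

We fix $p\in(1,\infty)$. Banach spaces may have finite or infinite dimension. The space $X=(\sum_i X_i)_{\ell_p}$ consists of the sequences $x=(x_i)_{i\in\N}$ with $x_i\in X_i$ and $\|x\|^p=\sum_i\|x_i\|^p<\infty$. For integers $a<b$, we put
\[ Q_a x=(0,\dots,0,x_{a+1},x_{a+2},\dots) \quad\text{and}\quad P_{a,b}=Q_a-Q_b . \]
Thus $P_{a,b}$ keeps the coordinates in $(a,b]$, and
\begin{equation} \label{eq window}
\|P_{a,b}\,x\|^p=\|Q_a x\|^p-\|Q_b x\|^p .
\end{equation}

\subsection{Hamming graphs}

Given an infinite set $\M\subset\N$, we write $[\M]^\omega$ for the family of its infinite subsets, and $[\M]^k$ for the set of tuples $\nb=(n_1,\dots,n_k)$ in $\M$ with $n_1<\dots<n_k$. By convention, $n_0=0$ and $n_{k+1}=\infty$. The \emph{Hamming graph} on $[\M]^k$ joins two tuples when they differ in exactly one entry. Its edges in direction $j$, for $1\leq j\leq k$, and its interlaced pairs are respectively
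\begin{align*}
H_j(\M)&=\{(\nb,\mb)\in[\M]^k\times[\M]^k : n_j<m_j \text{ and } n_l=m_l \text{ for } l\neq j\},\\
I_k(\M)&=\{(\nb,\mb)\in[\M]^k\times[\M]^k : n_1<m_1<n_2<\dots<n_k<m_k\}.
\end{align*}
This graph is connected: $\nb$ is joined to any tuple lying entirely to its right by changing the entries one at a time, starting with the last. For a bounded map $f$ from $[\M]^k$ into a Banach space, we set
\[ \Lip_j(f)=\sup\{\|f(\nb)-f(\mb)\| : (\nb,\mb)\in H_j(\M)\} . \]

\subsection{Ramsey's theorem and concentration properties}

Ramsey's theorem \cite{Ramsey} says that a map from $[\M]^r$ into a finite set is constant on $[\M']^r$ for some $\M'\in[\M]^\omega$. We use it in the following standard form, as in the construction of spreading models \cite{BS}.

\begin{theorem} \label{thm ramsey}
Let $r\in\N$ and let $\varphi_1,\varphi_2,\dots$ be bounded real functions on $[\N]^r$. There is $\M\in[\N]^\omega$ such that each $\varphi_l(\nb)$ has a limit as $n_1\to\infty$ with $\nb\in[\M]^r$.
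\end{theorem}

\begin{proof}
The map $\nb\mapsto(\lfloor q\varphi_l(\nb)\rfloor)_{l\leq q}$ takes finitely many values for each $q\in\N$. So there are infinite sets $\M_1\supset\M_2\supset\cdots$ such that $\varphi_1,\dots,\varphi_q$ vary by at most $1/q$ on $[\M_q]^r$. Take an infinite set $\M$ such that every $\M\setminus\M_q$ is finite, and apply Cauchy's criterion.
\end{proof}

\begin{definition}[\cite{F1,F2}]
Let $\lambda>0$. A Banach space $Y$ has \emph{$\lambda$-HFC$_{p,d}$} (resp.\ \emph{$\lambda$-HIC$_{p,d}$}) when each bounded map $f:[\N]^k\to Y$, $k\in\N$, admits a set $\M\in[\N]^\omega$ such that
\[ \|f(\nb)-f(\mb)\|^p\leq\lambda^p\sum_{j=1}^k\Lip_j(f)^p \]
whenever $\nb,\mb\in[\M]^k$ (resp.\ $(\nb,\mb)\in I_k(\M)$).
\end{definition}

After relabelling, either property also applies to a map defined on $[\M_0]^k$, where $\M_0\in[\N]^\omega$, and it then provides a subset of $\M_0$.

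\section{Stability under sums}

Let $X=(\sum_i X_i)_{\ell_p}$ and let $f=(f_i)_{i\in\N}:[\N]^k\to X$ be a bounded map. For a given $j$, an element of $[\N]^{k+1}$ can be read as an edge $(\nb,\mb)\in H_j(\N)$. It can also be read as a tuple $\nb\in[\N]^k$ together with an integer $a$ such that $n_j<a<n_{j+1}$. Theorem \ref{thm ramsey} therefore gives a set $\M\in[\N]^\omega$ for which all the limits
\begin{align*}
d_{i,j}&=\lim_{(\nb,\mb)\in H_j(\M)}\|f_i(\nb)-f_i(\mb)\|^p && (i\in\N,\ 1\leq j\leq k),\\
t_j&=\lim_{n_j<a<n_{j+1}}\|Q_a f(\nb)\|^p && (0\leq j\leq k)
\end{align*}
exist. In these limits and in those below, all the variables belong to $\M$ and the smallest of them tends to infinity. We have $t_k=0$, because $\|Q_a f(\nb)\|\to0$ when $\nb$ is fixed and $a\to\infty$.

\begin{lemma} \label{lemma key}
With this notation,
\[ \sum_{i=1}^\infty\sum_{j=1}^k d_{i,j}+2t_0\leq\sum_{j=1}^k\Lip_j(f)^p . \]
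\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,k\}$ and $N\in\N$. Consider $(\nb,\mb)\in H_j(\M)$ and $a,b,c\in\M$ such that $a>N$ and
\[ n_{j-1}<a<n_j<b<m_j<c<n_{j+1} . \]
Write $z=f(\nb)-f(\mb)$. The intervals $[1,N]$, $(a,b]$ and $(b,c]$ are disjoint, so
\begin{equation} \label{eq edge}
\sum_{i=1}^N\|f_i(\nb)-f_i(\mb)\|^p+\|P_{a,b}\,z\|^p+\|P_{b,c}\,z\|^p\leq\|z\|^p\leq\Lip_j(f)^p .
\end{equation}
The numbers of entries of $\nb$ below $a,b,c$ are $j-1,j,j$. For $\mb$, they are $j-1,j-1,j$. Hence, by \eqref{eq window},
\begin{align*}
\|P_{a,b}f(\nb)\|^p&\to t_{j-1}-t_j, & \|P_{a,b}f(\mb)\|^p&\to 0,\\
\|P_{b,c}f(\mb)\|^p&\to t_{j-1}-t_j, & \|P_{b,c}f(\nb)\|^p&\to 0.
\end{align*}
By the triangle inequality, $\|P_{a,b}\,z\|^p$ and $\|P_{b,c}\,z\|^p$ both tend to $t_{j-1}-t_j$. Passing to the limit in \eqref{eq edge}, we get
\[ \sum_{i=1}^N d_{i,j}+2(t_{j-1}-t_j)\leq\Lip_j(f)^p . \]
It remains to let $N\to\infty$, sum over $j$ and use $t_k=0$.
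\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\ee>0$, let $f$, $\M$, $d_{i,j}$ and $t_j$ be as above, and put $S=\sum_{j=1}^k\Lip_j(f)^p$. If $S=0$, then $f$ is constant and there is nothing to prove. Otherwise, choose $\delta>0$ with $\lambda^p(S+2\delta)\leq(\lambda+\ee)^pS$.

By the definition of $t_0$, there is $N\in\M$ such that $\|Q_Nf(\nb)\|^p\leq t_0+\delta/2$ for all $\nb\in[\M]^k$ with $n_1>N$. For any two such tuples, the triangle inequality and the assumption $2^{p-1}\leq\lambda^p$ give
\begin{equation} \label{eq tail}
\|Q_N(f(\nb)-f(\mb))\|^p\leq\lambda^p(2t_0+\delta) .
\end{equation}

By the definition of the $d_{i,j}$, we can delete finitely many elements of $\M$ to obtain a set $\M_0\subset(N,\infty)$ such that
\[ \Lip_j\big(f_i|_{[\M_0]^k}\big)^p\leq d_{i,j}+\frac{\delta}{kN}\qquad(1\leq i\leq N,\ 1\leq j\leq k) . \]
These bounds persist on subsets of $\M_0$. Applying the hypothesis on $X_1,\dots,X_N$ to $f_1,\dots,f_N$ in turn, we find $\M'\in[\M_0]^\omega$ such that
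\begin{equation} \label{eq head}
\sum_{i=1}^N\|f_i(\nb)-f_i(\mb)\|^p\leq\lambda^p\Big(\sum_{i=1}^N\sum_{j=1}^k d_{i,j}+\delta\Big)
\end{equation}
for all $\nb,\mb\in[\M']^k$ (resp.\ $(\nb,\mb)\in I_k(\M')$). For these pairs, we add \eqref{eq tail} and \eqref{eq head}, and Lemma \ref{lemma key} yields
\[ \|f(\nb)-f(\mb)\|^p\leq\lambda^p(S+2\delta)\leq(\lambda+\ee)^pS . \qedhere \]
\end{proof}

\section{Applications}

\subsection{Interlaced pairs}

The triangle inequality used for \eqref{eq tail} is wasteful when $\nb$ and $\mb$ are interlaced, since the two tails are then almost disjointly supported.

\begin{prop} \label{prop HIC}
For the property HIC$_{p,d}$, Theorem \ref{thm main} holds for all $\lambda\geq1$.
\end{prop}

\begin{proof}
We keep the notation of Section 3. Consider elements of $\M$ in the order
\[ a_0<n_1<a_1<m_1<a_2<\dots<a_{2k-2}<n_k<a_{2k-1}<m_k<a_{2k}, \]
and write $z=f(\nb)-f(\mb)$. Among the entries of $\nb$ and $\mb$, the interval $(a_{2j-2},a_{2j-1}]$ contains only $n_j$, and $(a_{2j-1},a_{2j}]$ contains only $m_j$. As in the proof of Lemma \ref{lemma key}, each of these two intervals contributes $t_{j-1}-t_j$ to $\|Q_{a_0}z\|^p$ in the limit. Moreover $\|Q_{a_{2k}}z\|\to0$, since $t_k=0$. Hence $\|Q_{a_0}z\|^p\to2t_0$.

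Take $N=a_0\in\M$ so large that $\|Q_Nz\|^p\leq2t_0+\delta$ for all choices of the other variables. Let $\M^*$ consist of every second element of $\M\cap(N,\infty)$. A pair in $I_k(\M^*)$ leaves room in $\M$ for $a_1,\dots,a_{2k}$, so it satisfies \eqref{eq tail} as soon as $\lambda\geq1$. The rest of the proof of Theorem \ref{thm main} puts no restriction on $\lambda$, and it applies with $\M^*$ in place of $\M$.
\end{proof}

\subsection{The best constants}

Let $c_F(Y)$ (resp.\ $c_I(Y)$) be the infimum of the numbers $\lambda$ for which $Y$ has $\lambda$-HFC$_{p,d}$ (resp.\ $\lambda$-HIC$_{p,d}$), with $\inf\varnothing=\infty$.

\begin{corollary} \label{cor best}
If $X=(\sum_i X_i)_{\ell_p}$, where all the $X_i$ are non-zero, then
\[ c_F(X)=\max\Big\{2^{1-1/p},\,\sup_i c_F(X_i)\Big\},\qquad c_I(X)=\max\Big\{1,\,\sup_i c_I(X_i)\Big\} . \]
\end{corollary}

\begin{proof}
Theorem \ref{thm main} and Proposition \ref{prop HIC} give the upper bounds. Since $X$ contains $\ell_p$ and each $X_i$ isometrically, it is enough to check that $c_F(\ell_p)\geq2^{1-1/p}$ and $c_I(\ell_p)\geq1$. Let $(e_n)$ be the unit vector basis of $\ell_p$ and let $f(\nb)=\sum_{j=1}^k(-1)^je_{n_j}$. Then $\Lip_j(f)^p=2$ for every $j$, while
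\[ \|f(r_1,\dots,r_k)-f(r_2,\dots,r_{k+1})\|^p=2+2^p(k-1) \]
whenever $r_1<\dots<r_{k+1}$. Thus $2k\,c_F(\ell_p)^p\geq2+2^p(k-1)$, and we let $k\to\infty$. For $k=1$ the pair above is interlaced, which gives $c_I(\ell_p)\geq1$.
\end{proof}

\section{Final remarks}

Theorem \ref{thm ramsey} shows that $c_F(\R)=c_I(\R)=0$. Taking $X_i=\R$ in Corollary \ref{cor best}, we obtain $c_F(\ell_p)=2^{1-1/p}$ and $c_I(\ell_p)=1$. So the concentration of $\ell_p$, which is an input in \cite{F2}, is here a special case of the result. The same example shows that the bound $2^{1-1/p}$ for HFC$_{p,d}$ and the bound $1$ for HIC$_{p,d}$ cannot be lowered.

Our proof depends on the identity \eqref{eq window}, which is specific to $\ell_p$-sums. As it stands, it does not cover the sums over a reflexive space with a $p$-convex unconditional basis, which are treated in \cite{F1} with the constant $\lambda+2+\ee$.

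\end{document}
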